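\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hb}{\boldsymbol{H}}

\begin{document}

\title{A short proof of upper bounds for binary linear covering codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
Let $\ell_2(r,R)$ denote the minimum length of a binary linear code of codimension $r$ and covering radius $R$. Davydov, Marcugini, and Pambianco proved the bounds
\begin{align*}
\ell_2(2t,2)&\le26\cdot2^{t-4}-1,&&t=5,9,10\text{ and }t\ge14;\\
\ell_2(3t-1,3)&\le819\cdot2^{t-9}-1,&&t=9\text{ and }t\ge15;\\
\ell_2(4t,4)&\le2943\cdot2^{t-10}-1,&&t=10\text{ and }t\ge17.
\end{align*}
Their proof, like that of a later improvement, combines computer searches with several versions of the $q^m$-concatenating construction, applied repeatedly. We give a proof that can be checked entirely by hand. Each infinite family comes from an explicit matrix by one application of the most basic version of the construction. The only result quoted without proof is the existence of the binary Golay code. For $R=4$ the argument gives the stronger bound $\ell_2(4t,4)\le2912\cdot2^{t-10}-1$ for all $t\ge12$.

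\section{Introduction, notations, and background}

\subsection{Covering codes and the length function}

We write $\F_q$ for the field of $q$ elements and $\F_q^*$ for its nonzero elements. Here $q$ is always a power of $2$, and vector spaces over $\F_q$ are also regarded as binary spaces. For subsets $A,B$ of a vector space, $A+B=\{a+b:a\in A,\ b\in B\}$.

Call a binary $r\times n$ matrix \emph{$R$-covering} if every vector of $\F_2^{\,r}$ is a sum of at most $R$ of its columns. Such a matrix has rank $r$, so it is a parity check matrix of a code of length $n$ and codimension $r$. The least $R$ for which the matrix is $R$-covering is the \emph{covering radius} of the code, and one then speaks of an $[n,n-r]_2R$ code. The \emph{length function} $\ell_2(r,R)$ is the least $n$ for which such a code exists.

The \emph{covering density} of the code is $2^{-r}\sum_{i=0}^R\binom ni$. For an infinite family of codes, $\overline\mu(R)$ denotes the lower limit of the densities. The standard reference is \cite{CHLL}.

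\subsection{The content of this paper}

We reprove the main theorem of \cite{DMP} for all the parameters in its statement. Section~\ref{sec:main} states that theorem and the slightly stronger one proved here. Section~\ref{sec:QM} proves the one general lemma that we need. Sections \ref{sec:2known}, \ref{sec:3known}, \ref{sec:4known} describe the earlier work for $R=2,3,4$, and Sections \ref{sec:2new}, \ref{sec:3new}, \ref{sec:4new} give the proofs.

\section{The main results}\label{sec:main}

Before 2025, the best known infinite families with $(r,R)=(2t,2)$, $(3t-1,3)$, $(4t,4)$ had lengths $27\cdot2^{t-4}-1$, $821\cdot2^{t-9}-1$, $2944\cdot2^{t-10}-2$; see \cite{DDL,Dav01}. The following theorem decreased them by $2^{t-4}$, $2^{t-8}$, $2^{t-10}-1$, respectively.

\begin{theorem}[{Davydov, Marcugini, Pambianco \cite[Theorem 2.1]{DMP}}]\label{th:DMP}
There are families of $[n,n-r]_2R$ codes with the following parameters; in particular, $\ell_2(r,R)\le n$.
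\begin{align*}
&R=2,\ r=2t,&&t=5,9,10\text{ and }t\ge14,&&n=26\cdot2^{t-4}-1,&&\overline\mu(2)\approx1.3203;\\
&R=3,\ r=3t-1,&&t=9\text{ and }t\ge15,&&n=819\cdot2^{t-9}-1,&&\overline\mu(3)\approx1.3643;\\
&R=4,\ r=4t,&&t=10\text{ and }t\ge17,&&n=2943\cdot2^{t-10}-1,&&\overline\mu(4)\approx2.8428.
\end{align*}
\end{theorem}

In 2026 the constants $26$ and $819$ were lowered to $25.5$ and $818$ by the same method, starting from a new code found by computer \cite{Wu,DMPW}. We do not reprove these two refinements. It has also been shown that, for every fixed $R$, the density of binary linear codes can tend to $1$ along a sequence of lengths; see \cite{Liu} and the references therein. That statement is asymptotic and does not give bounds at the prescribed codimensions of Theorem~\ref{th:DMP}.

We prove the following.

\begin{theorem}\label{th:main}
An $R$-covering $r\times n$ matrix exists in each of these cases:
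\begin{align}
&R=2:&&r=10,\ n=50;&&r=2t,\ t\ge9,\ n=26\cdot2^{t-4}-2.\label{eq:R2}\\
&R=3:&&r=26,\ n=817;&&r=3t-1,\ t\ge15,\ n=819\cdot2^{t-9}-2.\label{eq:R3}\\
&R=4:&&r=40,\ n=2942;&&r=4t,\ t\ge12,\ n=2912\cdot2^{t-10}-1.\label{eq:R4}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:DMP} from Theorem \ref{th:main}]
For each triple $(R,r,n)$ of Theorem~\ref{th:DMP}, Theorem~\ref{th:main} gives an $R$-covering matrix with $r$ rows and at most $n$ columns. Append further columns until there are exactly $n$. We have $n+1<2^{t+1}$ for $R=2,3$ and $n+1<2^{t+2}$ for $R=4$. Hence there are at most $(n+1)^{R-1}<2^r$ sums of fewer than $R$ columns, and the covering radius is exactly $R$. The densities are asymptotic to $n^R/(R!\,2^r)$. Their limits are $26^2/2^9$, $819^3/(3\cdot2^{27})$, and $2943^4/(3\cdot2^{43})$, which are the stated values.
\end{proof}

The same count shows that $\ell_2(r,R)\le n$ in all cases of Theorem~\ref{th:main}.

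\section{The basic $q^m$-concatenating construction}\label{sec:QM}

The definition and the construction in this section go back to Davydov \cite{Dav90}; see also \cite{DDL}. All matrices below have distinct nonzero columns.

\begin{definition}
An \emph{$(R,\ell)$-partition} of a binary matrix with $r$ rows is a partition of its columns into classes with the following property: each vector of $\F_2^{\,r}$, zero included, is a sum of $k$ columns from $k$ different classes, for some $k$ with $\ell\le k\le R$.
\end{definition}

In $\F_q^{\,R}$ consider the $q+1$ lines
\begin{equation}\label{eq:lines}
L_x=\F_q\cdot(1,x,\dots,x^{R-1})\quad(x\in\F_q),\qquad L_\infty=\F_q\cdot(0,\dots,0,1).
\end{equation}
By the Vandermonde determinant, the sum of any $R$ of them is $\F_q^{\,R}$.

\begin{lemma}\label{lem:QM}
Suppose that an $r\times n$ matrix has an $(R,\ell)$-partition into $p$ classes, and that $2^m+1\ge p+R-\ell$. Then there is an $R$-covering matrix with $r+Rm$ rows and $2^m(n+R-\ell)-(R-\ell)$ columns.
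\end{lemma}

\begin{proof}
Append $R-\ell$ zero columns, each in a class of its own. Every $\pi\in\F_2^{\,r}$ is now a sum $h_1+\dots+h_R$ of exactly $R$ columns from different classes. Put $q=2^m$ and assign different lines \eqref{eq:lines} to the $p+R-\ell$ classes. Replace each column $h$ by the $q$ columns $(h,v)$, where $v$ runs over the line of its class. Any $v\in\F_q^{\,R}$ can be written as $v_1+\dots+v_R$ with $v_i$ on the line of $h_i$, and then $(\pi,v)=\sum_i(h_i,v_i)$. Finally, delete the $R-\ell$ zero columns of the new matrix.
\end{proof}

\section{The known results for covering radius 2}\label{sec:2known}

The proof in \cite[Section 5]{DMP} starts from the $[51,41]_22$ code of Kaikkonen and Rosendahl \cite{KR} and a partition found by computer. It treats $r=18$ and $r=28$ by special constructions. It then iterates a further construction, which admits only finitely many $m$ at each step, and tracks the number of classes along the way.

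Wu \cite{Wu} found a $[50,40]_22$ code by simulated annealing, and verified the code and a partition of it by exhaustive computation. With this code one concatenation is enough to reach the constant $26$, as is done in \cite{DMPW} for $r=22,24,26$. The configuration in the next section was obtained by splitting Wu's columns, together with zero, into five affine subspaces and eleven further points, and then changing coordinates. The code is therefore his. Our contribution is the description over $\F_4$, which replaces the computation by a short argument.

\section{The proof for covering radius 2}\label{sec:2new}

Let $\F_4=\{0,1,\omega,\omega^2\}$ and $V=\F_4^{\,3}$. Define five binary subspaces of $V$, each with $8$ elements:
\begin{align*}
K_c&=\{(e,\,c(e+\delta),\,ce):e\in\F_4,\ \delta\in\F_2\},&&c\in\F_4^*;\\
M_\theta&=\{(\delta\theta,\,x,\,\theta x):x\in\F_4,\ \delta\in\F_2\},&&\theta\in\{\omega,\omega^2\}.
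\end{align*}
Let $T$ be the set of $11$ points formed by
\begin{align*}
T_1&=\{(0,x,0):x\in\F_4^*\},&T_2&=\{(1,x,0):x\in\F_4^*\},\\
T_3&=\{(\omega,0,0),(\omega^2,0,0)\},&T_4&=\{(0,0,y):y\in\F_4^*\}.
\end{align*}
Divide $T$ into six classes: $T_1$, $T_2$, $T_3$, and the three single points of $T_4$.

\begin{lemma}\label{lem:six}
\emph{(i)} The sum of any two of the six sets $K_1,K_\omega,K_{\omega^2},M_\omega,M_{\omega^2},T$ is $V$.

\emph{(ii)} Every nonzero vector of $V$ lies in one of the five subspaces or is a sum of two points of $T$ from different classes.
\end{lemma}

\begin{proof}
First list the nonzero vectors of the subspaces by their first coordinate $e$, using $e+1=e^2$ for $e\notin\F_2$. In the following table $y$ runs over $\F_4^*$.
\[
\begin{array}{c|c|c}
&K_c&M_\theta\\\hline
e=0&(0,c,0)&(0,\theta^2y,y)\\
e=1&(1,c,c),\ (1,0,c)&\text{none}\\
e\notin\F_2&(e,ce,ce),\ (e,ce^2,ce)&(e,0,0),\ (e,e^2y,y),\text{ if }e=\theta
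\end{array}
\]
In the last row, a vector $(e,x,y)$ with $y\ne0$ lies in $K_{y/e}$ if $x/y\in\{1,e\}$, and in $M_e$ if $x/y=e^2$.

(i) By this list, no nonzero vector lies in two of the subspaces. So the sum of any two of them has $64$ elements and equals $V$. It remains to show that $T$ meets all eight cosets of each subspace.

The subspace $M_\theta$ is the kernel of the map
\[
(e,x,y)\mapsto(y+\theta x,\ e\bmod\theta\F_2)\in\F_4\times(\F_4/\theta\F_2).
\]
Since $1\notin\theta\F_2$, the set $T_1\cup T_2$ gives the six values with nonzero first entry, and $T_3$ gives the other two.

The subspace $K_1$ is the kernel of the map
\[
(e,x,y)\mapsto(e+y,\ (x+y)\bmod\F_2)\in\F_4\times(\F_4/\F_2).
\]
The set $T_1\cup T_2$ gives the four values with first entry $0$ or $1$. For $\theta\in\{\omega,\omega^2\}$, the points $(\theta,0,0)$ and $(0,0,\theta)$ give the two values with first entry $\theta$. Finally, the automorphism $(e,x,y)\mapsto(e,cx,cy)$ preserves $T$ and takes $K_1$ to $K_c$.

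(ii) The next table locates each nonzero vector $(e,x,y)$.
\[
\begin{array}{c|cccc}
&x=y=0&x\ne0,\ y=0&x=0,\ y\ne0&xy\ne0\\\hline
e=0&&K_x&T_4+T_4&T_1+T_4\\
e=1&T_1+T_2&T_1+T_2&K_y&T_2+T_4\\
e\notin\F_2&M_e&T_1+T_3&T_3+T_4&K_{y/e}\text{ or }M_e
\end{array}
\]
In the entry $T_4+T_4$ the two points are distinct, so they too lie in different classes.
\end{proof}

\begin{theorem}\label{th:50}
There is a $10\times50$ matrix $\Hb_{50}$ with a $(2,0)$-partition into $15$ classes.
\end{theorem}

\begin{proof}
In $\F_2^{\,4}$ let $g_0=0$, let $g_1,\dots,g_4$ be the unit vectors, and let $g_5=(1,1,1,1)$. Every nonzero vector of $\F_2^{\,4}$ equals $g_i+g_j$ for some $i\ne j$. Denote the five subspaces by $A_0,\dots,A_4$, put $A_5=T$, and let
\[
S=\bigcup_{i=0}^5\,\{g_i\}\times A_i\ \subset\ \F_2^{\,4}\times V\cong\F_2^{\,10}.
\]
This set has $51$ points. Split each $A_i$, $i\le4$, into $\{0\}$ and $A_i\setminus\{0\}$, and split $T$ as above. This divides $S$ into $16$ classes.

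Every nonzero vector $(\pi,v)$ is a sum of two points of $S$ from different classes. For $\pi\ne0$ this follows from Lemma~\ref{lem:six}(i). For $\pi=0$ it follows from Lemma~\ref{lem:six}(ii), where for $v\in A_i$, $i\le4$, we write $(0,v)=(g_i,0)+(g_i,v)$. The zero vector is a class of $S$ by itself, and the other $50$ points are the columns of $\Hb_{50}$.
\end{proof}

Lemma~\ref{lem:QM} applies to $\Hb_{50}$ whenever $2^m+1\ge17$, that is, for all $m\ge4$. It gives $r=10+2m$ and $n=52\cdot2^m-2$. With $t=m+5$, this proves \eqref{eq:R2}.

\section{The known results for covering radius 3}\label{sec:3known}

We use the perfect $[23,12]_23$ code in the following form.

\begin{theorem}[Golay \cite{Golay}]\label{th:Golay}
There is a $3$-covering $11\times23$ matrix.
\end{theorem}

Davydov and Drozhzhina-Labinskaya \cite{DDL} showed how to combine a code of radius $3$ with an auxiliary code of radius $2$. The matrix in the next section is their construction applied to the Golay code, as in \cite[Section 7]{DMP} and \cite{DMPW}. To pass to an infinite family, \cite{DMP} needs a $(3,2)$-partition, which rests on another computer check, and two different constructions for $44\le r\le53$ and $r\ge56$. With $\Hb_{50}$ as the auxiliary matrix, a $(3,1)$-partition is enough for all $r\ge44$.

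\section{The proof for covering radius 3}\label{sec:3new}

\begin{theorem}\label{th:817}
There is a $26\times817$ matrix with a $(3,1)$-partition into $41$ classes.
\end{theorem}

\begin{proof}
Index the columns $h_x$ of the Golay matrix by $23$ elements $x\in\F_{32}^*$. In $V=\F_{32}^{\,3}$ take the lines \eqref{eq:lines} and the plane $P=\{0\}\times\F_{32}^{\,2}$, and identify $P$ with $\F_2^{\,10}$. The columns, which lie in $\F_2^{\,11}\times V\cong\F_2^{\,26}$, and their classes are as follows:
\begin{itemize}
\item the $736$ vectors $(h_x,v)$ with $v\in L_x$, in one class for each $x$;
\item the $31$ vectors $(0,v)$ with $0\ne v\in L_0$, in three classes, two of which are singletons;
\item the $50$ vectors $(0,v)$ with $v\in P$ a column of $\Hb_{50}$, in the $15$ classes of Theorem~\ref{th:50}.
\end{itemize}
Given $(\pi,v)$, write $\pi$ as $h_a+h_b+h_c$, $h_a+h_b$, $h_a$, or $0$, with distinct indices. Decompose $v$ according to
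\[
V=L_a+L_b+L_c,\qquad V=L_a+L_b+L_0,\qquad V=L_a+P,\qquad V=L_0+P,
\]
respectively. Each line contributes at most one column and $P$ contributes at most two. Thus $(\pi,v)$ is a sum of at most three columns from different classes.

This sum can be empty only for the zero vector. But zero is also the sum of three columns from different classes, namely the two singletons in $L_0$ and their sum.
\end{proof}

Lemma~\ref{lem:QM} applies whenever $2^m+1\ge43$, that is, for all $m\ge6$. It gives $r=26+3m$ and $n=819\cdot2^m-2$. With $t=m+9$, this proves \eqref{eq:R3}.

\section{The known results for covering radius 4}\label{sec:4known}

The proof in \cite[Section 9]{DMP} quotes from Davydov \cite[Examples 6, 9]{Dav01} a $[90,70]_24$ code with a $(4,2)$-partition into at most $25$ classes. It then applies two constructions of \cite{DDL} in succession.

We construct a $[90,70]_24$ code directly. We know Davydov's code only through its parameters as reported in \cite{DMP}, and ours may well be a variant of it; we claim no novelty for these parameters. The additional fact proved here is that the matrix also has a $(4,3)$-partition. This makes the second concatenation unnecessary and lowers the constant.

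\section{The proof for covering radius 4}\label{sec:4new}

\begin{theorem}\label{th:90}
There is a $20\times90$ matrix that has a $(4,2)$-partition into $28$ classes, and whose partition into $90$ singletons is a $(4,3)$-partition.
\end{theorem}

\begin{proof}
Let $h_x$, $x\in\F_8\cup\{\infty\}$, be the eight unit vectors of $\F_2^{\,8}$ and their sum. These nine vectors span $\F_2^{\,8}$ and add up to zero, so every vector of $\F_2^{\,8}$ is a sum of at most four of them.

In $V=\F_8^{\,4}$, with standard basis $e_0,\dots,e_3$, take the lines \eqref{eq:lines} and the axes $E_i=\F_8e_i$. Note that $E_3=L_\infty$. Let $1,\alpha,\alpha^2$ be a basis of $\F_8$ over $\F_2$. The columns, which lie in $\F_2^{\,8}\times V\cong\F_2^{\,20}$, and their classes are as follows:
\begin{itemize}
\item for each of the nine indices $x$, the $8$ vectors $(h_x,v)$ with $v\in L_x$, in two classes according to whether $v=0$;
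\item for each of $i=2,3$, the $7$ vectors $(0,v)$ with $0\ne v\in E_i$, in three classes, two of which are singletons;
\item the $4$ vectors $(0,fe_1)$ with $f\in\{1,\alpha,1+\alpha,\alpha^2\}$, each in its own class.
\end{itemize}
There are $72+14+4=90$ columns and $18+6+4=28$ classes.

\medskip\noindent
\textbf{(1) At most four columns suffice.}
If $z$ lies in $E_1$, $E_2$, or some $L_c$ with $c\in\F_8$, then $(0,z)$ is a sum of at most two columns from different classes. For $E_2$ this is clear. For $0\ne z\in L_c$ use $(h_c,0)+(h_c,z)$. For $E_1$ write $z=fe_1$ or $z=fe_1+\alpha^2e_1$ with $f\in\{0,1,\alpha,1+\alpha\}$.

Given $(\pi,v)$, write $\pi=\sum_{x\in I}h_x$ with $|I|\le4$, and put $J=I\setminus\{\infty\}$. Decompose $v$ according to the following table.
\[
\begin{array}{l|l}
J&\text{a sum of lines containing }v\\\hline
\{a,b,c,d\}&L_a+L_b+L_c+L_d\\
\{a,b,c\}&L_a+L_b+L_c+E_3\\
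\{a,b\}&L_a+L_b+E_2+E_3\\
\{a\}&L_a+E_3+Z,\ \text{ for some }Z\in\{E_1,E_2\}\cup\{L_c:c\in\F_8,\ c\ne a\}\\
\emptyset&E_2+E_3+Z,\ \text{ for some }Z\in\{E_1\}\cup\{L_c:c\in\F_8\}
\end{array}
\]
In the first three rows the sum is all of $V$. In the fourth row, $L_a+E_3$ is the kernel of the map $v\mapsto(v_1+av_0,\ v_2+a^2v_0)$. This map sends $E_1,E_2$ to the two axes of $\F_8^{\,2}$ and $L_c$ to the line of slope $a+c$. In the fifth row, $E_2+E_3$ is the kernel of $v\mapsto(v_0,v_1)$, which sends $E_1$ to the vertical axis and $L_c$ to the line of slope $c$. In both cases the images are all nine lines through the origin of $\F_8^{\,2}$, so a suitable $Z$ exists.

For a component $w\in L_x$ with $x\in J$, take the column $(h_x,w)$. For the component $w\in E_3$, take $(h_\infty,w)$ if $\infty\in I$, and $(0,w)$ otherwise; in the first row $\infty\notin I$. For a component $w\in E_2$, take $(0,w)$. For the component in $Z$, take at most two columns as above. After zero terms are omitted, $(\pi,v)$ is expressed as a sum of at most four columns from different classes.

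\medskip\noindent
\textbf{(2) Sums of fewer than two columns.}
Each of $E_2,E_3$ supplies three columns from different classes with sum zero, namely its two singletons and their sum. If the expression from (1) has fewer than two columns, add such a triple from an axis that it does not use. This gives three or four columns from different classes. So the $28$ classes form a $(4,2)$-partition.

\medskip\noindent
\textbf{(3) Sums of exactly two columns.}
For the second assertion it remains to turn an expression $u+u'$ from (1) into a sum of three or four distinct columns. We may assume that $u\ne(0,\alpha^2e_1)$.

If $u$ lies in the three-dimensional binary affine space $\{h_x\}\times L_x$, choose an affine plane in it that contains $u$ but not $u'$. Replace $u$ by the other three points of this plane.

Otherwise $u=(0,w)$, where $w$ lies in one of the binary subspaces $E_2$, $E_3$, $\{0,1,\alpha,1+\alpha\}e_1$. Step (1) uses at most one column $(0,\cdot)$ from each of these subspaces. So we may replace $u$ by two other columns from the same subspace with sum $u$.
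\end{proof}

Apply Lemma~\ref{lem:QM} to the first partition with $m=5$, which is allowed because $33\ge30$. This gives $r=40$ and $n=92\cdot32-2=2942$. For the second partition the lemma applies whenever $2^m+1\ge91$, that is, for all $m\ge7$. It gives $r=20+4m$ and $n=91\cdot2^m-1$. With $t=m+5$, this is $n=2912\cdot2^{t-10}-1$. This proves \eqref{eq:R4} and completes the proof of Theorems \ref{th:main} and~\ref{th:DMP}.

\section{Conclusions and open problems}

The main theorem of \cite{DMP} follows from Lemma~\ref{lem:QM} and three explicit matrices. Each matrix is built over a perfect code: the repetition code of length $5$, the Golay code, and the repetition code of length $9$. The proof needs no computer verification, no induction on the codimension, and no quoted covering code other than Golay's. For $R=4$, $r=4t$, it also lowers the asymptotic density of the family from $2.8428$ to $(91/32)^4/24\approx2.7249$, and the new bound holds from $r=48$ on.

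\medskip
\textbf{Open problems.}
\begin{itemize}
\item Decide whether the bound $\ell_2(4t,4)\le91\cdot2^{t-5}-1$ also holds for $t=10,11$.
\item Find analogues of the six sets of Lemma~\ref{lem:six} in binary spaces of dimensions $8$, $10$, $12$ that improve the known bounds on $\ell_2(r,2)$ for $r=12,14,16$.
\end{itemize}

\end{document}
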